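# A short proof of the Littlewood–Paley inequalities on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Feneuil's theorem on fractional Littlewood–Paley functionals on graphs, including the weak type (1,1) bounds and the reverse inequalities. One weighted $L^2$ estimate reduces every functional to the first-order energy of the random walk. Convexity then bounds that energy by a telescoping sum. No Calderón–Zygmund theory is used, and the Poincaré inequality assumed in the original theorem is not needed.

## 1. Introduction

### The theorem

Let $\Gamma$ be an infinite, connected, locally finite graph with symmetric weights $\mu_{xy}\ge0$, where $x\sim y$ means $\mu_{xy}>0$. Let $d$ be the graph distance, and put
$$m(x)=\sum_y\mu_{xy},\qquad \pi(x,y)=\frac{\mu_{xy}}{m(x)},\qquad V(x,r)=m\{y:d(x,y)<r\}.$$
Integrals and $L^p$ norms refer to $m$. Define
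$$Pf(x)=\sum_y\pi(x,y)f(y),\qquad \Delta=I-P,\qquad |\nabla f|^2(x)=\frac12\sum_y\pi(x,y)|f(y)-f(x)|^2 .$$
Let $p_n(x,y)$ be the symmetric kernel of $P^n$ with respect to $m$. The hypotheses, with uniform constants $\epsilon,C>0$, are:

- **(LB)** $\pi(x,x)\ge\epsilon$.
- **(DV)** $V(x,2r)\le CV(x,r)$.
- **(DUE)** $p_n(x,x)\le C/V(x,\sqrt n)$ for $n\ge1$.
- **(GG$_q$)** $\|\nabla P^nf\|_q\le Cn^{-1/2}\|f\|_q$ for $n\ge1$.

For $\beta>0$ and $\beta>-\frac12$ respectively, set
$$g_\beta f=\Big(\sum_{l\ge1}l^{2\beta-1}|\Delta^\beta P^{l-1}f|^2\Big)^{1/2},\qquad
\tilde g_\beta f=\Big(\sum_{l\ge1}l^{2\beta}|\nabla\Delta^\beta P^{l-1}f|^2\Big)^{1/2}.$$

**Theorem.** *Assume (LB), (DV) and (DUE).*

1. *$g_\beta$ is of weak type $(1,1)$ and of strong type $(p,p)$ for $1<p<\infty$.*
2. *$\tilde g_\beta$ is of weak type $(1,1)$ and of strong type $(p,p)$ for $1<p\le2$. If (GG$_q$) holds for some $q\in(2,\infty]$, it is also of strong type $(p,p)$ for $2<p<q$.*
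3. *Let $f\in L^p\cap L^2$. Then $\|f\|_p\le C\|g_\beta f\|_p$ for $1<p<\infty$, and $\|f\|_p\le C\|\tilde g_\beta f\|_p$ for $2\le p<\infty$. Under (GG$_q$), the latter also holds for $q'<p<2$.*

This is the main theorem of Feneuil [F], except that he also assumes the $L^2$ Poincaré inequality wherever (GG$_q$) appears.

### Previous proofs

The only complete proof I know is that of [F]. It starts from the Gaussian bounds of [CGZ]. It extends Dungey's time regularity theorem [D1] and Russ's gradient estimates [R] to all orders, derives Gaffney estimates, and proves reverse Hölder inequalities for a family of sequences. It then verifies, on annuli, the hypotheses of two Calderón–Zygmund theorems for operators without kernels.

Some parts have other proofs. The strong bounds for $g_1$ are in [BR]. Those for $g_\beta$ follow, without (DV) or (DUE), from the theory of Ritt operators [LMX, ALM], which does not give the endpoint or the gradient bounds. In continuous time, Bernicot, Coulhon and Frey [BCF, §2] bound vertical square functions for $2<p<q$ without a Poincaré inequality.

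### What is new

The contribution is the proof. It treats both functionals and all $\beta$ together, and it removes the Poincaré hypothesis from the discrete theorem. It invokes none of the results above. Beyond elementary inequalities, it uses only the spectral theorem, Cauchy's formula, Marcinkiewicz interpolation, and the Hardy–Littlewood maximal theorem for doubling measures.

Hardy's inequality reduces the problem to integer $\beta$ (§2). A single weighted estimate then reduces it to bounding
$$\sum_n\int|\nabla P^nf|^2w_n,$$
where $w_n$ varies slowly at scale $\sqrt n$ (§3). The same estimate gives the off-diagonal kernel bound we need. Two explicit convex functions bound this sum, one for $p=1$ and one for $p>2$ (§4).

Several ingredients have precedents.

- Comparing square functions of different orders, the duality argument and the convexity method go back to Stein [S1, S2]. On graphs, convexity was used for first-order functionals and $1<p\le2$ in [D2] and [F, §4].
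- Li, Li and Li [LLL] recently combined a convex entropy with a maximal inequality to prove the weak type of the first-order Poisson $g$-function on manifolds.
- Lemma 4(b) is a form of an inequality of Meyer [M], proved here by Burkholder's method of special functions [B].
- Conjugation by exponential weights comes from Combes–Thomas [CT] and Davies [Da]. The Dirac operator is used for off-diagonal estimates in [AMR]. The use of weighted norms of the kernel and of its gradient follows [CGZ] and [ACDH].

Constants in $\lesssim$ and $\simeq$ may depend on the hypotheses and on fixed parameters such as $\beta,k,p,q,A$. They never depend on functions, vertices or times.

## 2. Reduction to integer orders

Let $\mathcal H$ be the Hilbert space of pairs $F=(f,\omega)$, where $f$ is a function on vertices and $\omega$ is a function on oriented edges, with
$$\|F\|^2=\int|F|^2,\qquad |F|^2(x)=|f(x)|^2+\frac12\sum_y\pi(x,y)|\omega(x,y)|^2 .$$
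We identify $f$ with $(f,0)$. A function $v$ on $\Gamma$ acts on pairs by multiplying both $f(x)$ and $\omega(x,y)$ by $v(x)$. Put
$$\partial f(x,y)=f(y)-f(x),\qquad D(f,\omega)=(\partial^*\omega,\partial f).$$
The Dirac operator $D$ is bounded and self-adjoint, and it preserves finiteness of supports. Also $|Df|=|\nabla f|$ and $D^2f=\partial^*\partial f=\Delta f$. We extend $P$ to $\mathcal H$ as $I-D^2$, so that it commutes with $D$.

By (LB), $(P-\epsilon I)/(1-\epsilon)$ is a symmetric Markov operator on functions. So the spectrum of $P$ on $L^2$ lies in $[2\epsilon-1,1]$, and
$$\|D\|^2=\|\Delta\|\le2-2\epsilon. \tag{1}$$
Moreover $m(\Gamma)=\infty$. Indeed, fix a vertex $o$ and take $x$ with $R=d(o,x)$ arbitrarily large. Then
$$m(o)\le V(x,2R)\lesssim V(x,R/2)\le m\{d(o,\cdot)>R/2\}.$$
Thus nonzero constants are not in $L^2$, and $1$ is not an eigenvalue of $P$ on $L^2$.

Let $G$ denote $g_\beta$ or $\tilde g_\beta$, and put $\sigma=0$ or $\sigma=1$ respectively. Set
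$$\gamma=2\beta+\sigma>0,\qquad T=D^\sigma\Delta^\beta,\qquad r_n=\sqrt{n+1}.$$
Since $\|Tf\|=\|\Delta^{\gamma/2}f\|_2$, the operator $T$ extends boundedly to $L^2$ even when $\beta<0$, and $T^*T=\Delta^\gamma$. We compare
$$(Gf)^2=\sum_{n\ge0}r_n^{2\gamma-2}|TP^nf|^2\qquad\text{with}\qquad (S_kf)^2:=\sum_{n\ge0}r_n^{2k-2}|D^kP^nf|^2 .$$

**Lemma 1.**

(a) *If $N\ge\beta+1$ is an integer and $k=2N+\sigma$, then $Gf\lesssim S_kf$ pointwise for $f\in L^2$.*

(b) *$G$ is bounded on $L^2$. If $1<p<\infty$ and $G$ is of strong type $(p',p')$, then $\|f\|_p\lesssim\|Gf\|_p$ for $f\in L^p\cap L^2$.*

*Proof.* For $\alpha>0$ write $(1-\lambda)^{-\alpha}=\sum_jc_j^\alpha\lambda^j$. Then $c_j^\alpha=\prod_{i=1}^j\big(1+\frac{\alpha-1}i\big)\simeq(j+1)^{\alpha-1}$.

(a) Take $\alpha=N-\beta\ge1$. On $[2\epsilon-1,1)$ we have $1-\lambda\le(1-|\lambda|)/\epsilon$, so $\sum_jc_j^\alpha\lambda^j(1-\lambda)^\alpha$ converges boundedly to $1$ there. By the spectral theorem, $f=\sum_jc_j^\alpha\Delta^\alpha P^jf$ in $L^2$. Applying $TP^{l-1}$ gives, at every vertex,
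$$|TP^{l-1}f|\lesssim\sum_{n\ge l}b_n,\qquad b_n=n^{\alpha-1}|D^kP^{n-1}f|.$$
By Cauchy–Schwarz, $(\sum_{n\ge l}b_n)^2\lesssim l^{-\gamma/2}\sum_{n\ge l}n^{1+\gamma/2}b_n^2$. Since $\gamma+2\alpha=k$,
$$(Gf)^2\lesssim\sum_{n\ge1}n^{1+\gamma/2}b_n^2\sum_{l=1}^nl^{\gamma/2-1}\lesssim\sum_{n\ge1}n^{1+\gamma}b_n^2=(S_kf)^2 .$$

(b) The identity $\sum_nc_n^\gamma\lambda^{2n}(1-\lambda)^\gamma=(1+\lambda)^{-\gamma}$ and the spectral theorem give
$$\sum_{n\ge0}c_n^\gamma\langle TP^nf,TP^nh\rangle=\langle f,(I+P)^{-\gamma}h\rangle\qquad(f,h\in L^2).$$
Taking $h=f$ proves the $L^2$ bound. The operator $(I+P)^\gamma$ is bounded on $L^{p'}$, because its binomial series converges absolutely. Replacing $h$ by $(I+P)^\gamma h$, with $h\in L^{p'}\cap L^2$, we get
$$|\langle f,h\rangle|\lesssim\int Gf\cdot G\big((I+P)^\gamma h\big)\lesssim\|Gf\|_p\|h\|_{p'}.$$
Duality finishes the proof. ∎

So part 3 of the Theorem follows from parts 1 and 2, and it suffices to prove those for $S_k$.

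It also suffices to prove them for finitely supported $f\ge0$. Subadditivity then covers all finitely supported $f$. Since vertices have positive mass, each bound makes the maps $f\mapsto TP^nf(x)$ continuous in the relevant norm. Truncation and Fatou's lemma extend the bound to general $f$. For $f\notin L^2$, this continuous extension is the meaning of $TP^nf$.

## 3. One weighted estimate

Put $d_n=d/r_n$. Call $w:\Gamma\to(0,\infty)$ **$n$-slow**, with constant $A$, if
$$w(x)\le e^{Ad_n(x,y)}w(y)\qquad\text{for all }x,y.$$
If $w$ is $n$-slow, so are $1+w$ and any fixed real power of $w$. It is also $j$-slow whenever $r_j\simeq r_n$. In each case the constant changes by a bounded factor.

**Lemma 2.** *Let $k,n\ge0$ be integers, let $w$ be $n$-slow, and let $F\in\mathcal H$ have finite support. Then*
$$r_n^{2k}\int|D^kP^nF|^2w\lesssim\int|F|^2w .$$

*Proof.* Let $v=\sqrt w$, $\widetilde D=vDv^{-1}$ and $Q(z)=z^k(1-z^2)^n$. Since $vD^kP^nF=Q(\widetilde D)vF$, we must show that $\|Q(\widetilde D)\|\lesssim r_n^{-k}$.

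For $x\sim y$ we have $|v(x)/v(y)-1|\le\delta:=e^A/r_n$. Also
$$(v\partial v^{-1}-\partial)f(x,y)=\Big(\frac{v(x)}{v(y)}-1\Big)f(y),\qquad v\partial^*v^{-1}-\partial^*=(v^{-1}\partial v-\partial)^* .$$
Hence $\|\widetilde D-D\|\le\delta$. By (1), the spectrum of $D$ lies in $J=\{t\in\mathbb R:t^2\le2-2\epsilon\}$. A Neumann series gives $\|(z-\widetilde D)^{-1}\|\le1/\delta$ whenever $\operatorname{dist}(z,J)\ge2\delta$. By Cauchy's formula on the contour $\mathcal C=\{z:\operatorname{dist}(z,J)=2\delta\}$,
$$\|Q(\widetilde D)\|\le\frac1{2\pi\delta}\int_{\mathcal C}|Q(z)|\,|dz| .$$
Let $t$ be the point of $J$ nearest to $z\in\mathcal C$. Since $|1-t^2|\le1-\epsilon t^2$ on $J$,
$$|1-z^2|\le1-\epsilon t^2+4\delta|t|+4\delta^2\le1-\tfrac\epsilon2t^2+C\delta^2 .$$
As $n\delta^2\lesssim1$, it follows that
$$|Q(z)|\lesssim(|t|+2\delta)^ke^{-\epsilon r_n^2t^2/2}\lesssim r_n^{-k}e^{-\epsilon r_n^2t^2/4}.$$
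The contour consists of two translates of $J$ and two semicircles of radius $2\delta$. So the integral is $\lesssim r_n^{-k}\delta$, as required. ∎

Apply Lemma 2 to $D^kP^nf=D^{k-1}P^{n-j}(DP^jf)$. This gives our **key inequality**: for $k\ge1$, finitely supported $f$ and $j$-slow $w$,
$$r_j^{2k-2}\int|D^kP^nf|^2w\lesssim\int|\nabla P^jf|^2w\qquad(2j\le n\le3j+2). \tag{2}$$

Our slow weights will be built from averages. Put $V_n(y)=V(y,r_n)$ and, for $f\ge0$,
$$K_nf(x)=\sum_y\frac{e^{-d_n(x,y)}}{V_n(y)}f(y)m(y).$$
If $f$ is nonzero and finitely supported, then $K_nf$ is $n$-slow with constant $1$, by the triangle inequality. Doubling gives
$$V_n(x)\lesssim(1+d_n(x,y))^CV_n(y)\lesssim e^{d_n(x,y)/2}V_n(y). \tag{3}$$
It also gives $\sum_{i\ge1}e^{-i/2}V(x,ir_n)\lesssim V_n(x)$. Summing over the sets $\{i-1\le d_n<i\}$ and using (3), we obtain
$$K_nf\lesssim Mf,\qquad\int e^{-d_n(\cdot,y)}\lesssim V_n(y), \tag{4}$$
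where $M$ is the centred Hardy–Littlewood maximal operator. Recall that under (DV), $M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $p>1$.

The next bound is a weak form of the Gaussian estimate of [CGZ]. We deduce it from Lemma 2.

**Lemma 3.** *For every $A>0$, we have $p_n(x,y)\lesssim e^{-Ad_n(x,y)}/V_n(y)$ for all $n\ge0$.*

*Proof.* Fix $y$ and put $E_n=V_n(y)\int p_n(\cdot,y)^2e^{Ad_n(\cdot,y)}$. By (DUE), and trivially for $n=0$,
$$V_n(y)\int p_n(\cdot,y)^2=V_n(y)\,p_{2n}(y,y)\lesssim1 .$$
In particular $E_0,E_1,E_2\lesssim1$, since $p_n(x,y)=0$ when $d(x,y)>n$.

For $n\ge3$, define $j$ by $j+1=\lfloor(n+1)/4\rfloor$. Then $2d_n\le d_j\le3d_n$, so $e^{Ad_j(\cdot,y)}$ is $(n-j)$-slow. Use Cauchy–Schwarz with the last display, and then Lemma 2 for $p_n(\cdot,y)=P^{n-j}p_j(\cdot,y)$:
$$E_n^2\lesssim V_n(y)\int p_n(\cdot,y)^2e^{2Ad_n(\cdot,y)}\le V_n(y)\int p_n(\cdot,y)^2e^{Ad_j(\cdot,y)}\lesssim E_j .$$
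Thus $E_n^2\le CE_j$ with $j<n$. By induction, $E_n\le\max(C,E_0,E_1,E_2)\lesssim1$.

Now write $p_n(x,y)=\int p_i(\cdot,x)p_{n-i}(\cdot,y)$ with $i=\lfloor n/2\rfloor$. Since $d_n(x,y)\le d_i(\cdot,x)+d_{n-i}(\cdot,y)$, Cauchy–Schwarz and doubling give
$$e^{Ad_n(x,y)/2}p_n(x,y)\lesssim\big(V_n(x)V_n(y)\big)^{-1/2}.$$
As $A$ is arbitrary, (3) finishes the proof. ∎

We will use two consequences:
$$P^nf\lesssim K_nf\quad(f\ge0),\qquad\qquad w\lesssim P^{n+1}w\quad(w\text{ $n$-slow}). \tag{5}$$
The first is immediate. For the second, slowness, Lemma 3 and (4) give $w\,P^{n+1}(1/w)\lesssim K_{n+1}1\lesssim1$. On the other hand, $1\le P^{n+1}w\cdot P^{n+1}(1/w)$ by Cauchy–Schwarz.

## 4. Two convex functions

From now on $f\ge0$ is nonzero and finitely supported, and $u_n=P^nf$. For real $u$, put $\operatorname{Var}u=P(u^2)-(Pu)^2$. Keeping only the terms $z=x$ in the following sum and using (LB), we have
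$$\operatorname{Var}u(x)=\frac12\sum_{y,z}\pi(x,y)\pi(x,z)\big(u(y)-u(z)\big)^2\ge\epsilon|\nabla u|^2(x).$$
Since $P$ preserves integrals, telescoping gives the following principle for integrable $\Phi_n\ge0$ and weights $w_n\ge0$:
$$P\Phi_n-\Phi_{n+1}\gtrsim w_n\operatorname{Var}u_n\ \text{ for all }n
\quad\Longrightarrow\quad
\sum_{n\ge0}\int|\nabla u_n|^2w_n\lesssim\int\Phi_0 . \tag{6}$$

**Lemma 4.**

(a) *With $w_n=(1+K_nf)^{-2}$,*
$$\sum_{n\ge0}\int|\nabla u_n|^2w_n\lesssim\|f\|_1 .$$

(b) *Let $2<p<\infty$ and $\nu=(p/2)'$. Suppose that each $w_n$ is $n$-slow, with a common constant, and that $w_n\le W\in L^\nu$. Then*
$$\sum_{n\ge0}\int|\nabla u_n|^2w_n\lesssim\|f\|_p^p+\|W\|_\nu^\nu .$$

*Proof.* (a) Let $\phi(t)=t-\log(1+t)$ for $t\ge0$. Then $0\le\phi(t)\le t$ and $\phi''(t)=(1+t)^{-2}$.

Fix $x$. By (5) and the slowness of $K_nf$, the values $u_n(y)$ with $y\sim x$ lie in $[0,CK_nf(x)]$. So does their mean $u_{n+1}(x)$. On this interval $\phi''\gtrsim w_n(x)$. Expand $\phi$ about the mean by Taylor's formula and average against $\pi(x,\cdot)$. The linear term vanishes, leaving
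$$P\phi(u_n)-\phi(u_{n+1})\gtrsim w_n\operatorname{Var}u_n .$$
Apply (6) with $\Phi_n=\phi(u_n)$.

(b) For $a,b\ge0$ define
$$B(a,b)=\max_{z\ge0}\big\{az+\nu bz^{\nu-1}-(\nu-1)z^\nu\big\}.$$
By Young's inequality, $0\le B(a,b)\lesssim a^{p/2}+b^\nu$. The expression in braces has $z$-derivative $a+\nu(\nu-1)z^{\nu-2}(b-z)$, so the maximum is attained at some $z\ge b$.

Put $\Phi_n=B(u_n^2,P^nW)$, which is integrable. Fix $x$, and let $z\ge P^{n+1}W(x)$ attain the maximum defining $\Phi_{n+1}(x)$. Using this same $z$ at every neighbour of $x$ gives
$$\begin{aligned}
P\Phi_n(x)&\ge zP(u_n^2)(x)+\nu z^{\nu-1}P^{n+1}W(x)-(\nu-1)z^\nu\\
&=\Phi_{n+1}(x)+z\operatorname{Var}u_n(x).
\end{aligned}$$
By (5), $z\ge P^{n+1}w_n(x)\gtrsim w_n(x)$. Apply (6). ∎

## 5. Proof of the Theorem

Fix $k=2N+\sigma$ as in Lemma 1, and note that $N\ge1$. To each $n\ge0$ we attach $j=\lfloor n/3\rfloor$. Then $r_n\simeq r_j$, and each $j$ arises three times.

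### Weak type (1,1) and the range $1<p\le2$

The weight $w_j=(1+K_jf)^{-2}$ is $j$-slow, and $w_j\gtrsim(1+Mf)^{-2}$ by (4). Hence (2) and Lemma 4(a) give
$$\int\frac{(S_kf)^2}{(1+Mf)^2}\lesssim\sum_nr_j^{2k-2}\int|D^ku_n|^2w_j\lesssim\sum_j\int|\nabla u_j|^2w_j\lesssim\|f\|_1 .$$
Therefore
$$m\{S_kf>1\}\le m\{Mf>1\}+4\int\frac{(S_kf)^2}{(1+Mf)^2}\lesssim\|f\|_1 .$$
By homogeneity and Lemma 1(a), $G$ is of weak type $(1,1)$. Interpolation with the $L^2$ bound of Lemma 1(b) gives the range $1<p\le2$.

### The range $p>2$

Suppose that $2<p<q$ and
$$r_n^\sigma\|D^\sigma P^nh\|_q\lesssim\|h\|_q\qquad(n\ge0). \tag{7}$$
For $\sigma=0$ this always holds, with $q=\infty$. For $\sigma=1$ it is (GG$_q$), together with the elementary bound $\|\nabla h\|_q\le2\|h\|_q$ for $n=0$.

Let $\nu=(p/2)'$. Choose $\theta\in(0,1)$ so small that $\theta+2(1-\theta)/q<2/p$, and define $s\in(1,\nu)$ by
$$\theta+\frac{2(1-\theta)}q+\frac1s=1 . \tag{8}$$
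The last lemma uses (7) to replace an arbitrary weight by a slow one.

**Lemma 5.** *For finitely supported $h$ and $\psi\ge0$, and all $j\ge0$,*
$$r_j^{2\sigma}\int|D^\sigma P^jh|^2\psi\lesssim\int|h|^2\big(K_j(\psi^s)\big)^{1/s}.$$

*Proof.* Put $\kappa_y=r_j^\sigma V_j(y)\,|D^\sigma p_j(\cdot,y)|$, so that
$$r_j^\sigma|D^\sigma P^jh|(x)\le\sum_y\kappa_y(x)|h(y)|\frac{m(y)}{V_j(y)}.$$
By Cauchy–Schwarz and $K_j1\lesssim1$,
$$r_j^{2\sigma}|D^\sigma P^jh|^2(x)\lesssim\sum_y\kappa_y(x)^2e^{d_j(x,y)}|h(y)|^2\frac{m(y)}{V_j(y)} .$$
Fix $y$, put $\rho=d_j(\cdot,y)$, and write $\|\cdot\|_{t,y}$ for the norm of $L^t(m/V_j(y))$. After integrating the last inequality against $\psi$, it suffices to show that
$$\|\kappa_y^2e^\rho\psi\|_{1,y}\lesssim\big(K_j(\psi^s)(y)\big)^{1/s}.$$

Let $A=3/(2\theta)$, $i=\lfloor j/2\rfloor$ and $F=V_j(y)p_i(\cdot,y)$. Then $\kappa_y=r_j^\sigma|D^\sigma P^{j-i}F|$, and $F\lesssim e^{-(A+1)\rho}$ by Lemma 3. Lemma 2 and (7), each followed by (4), give
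$$\|\kappa_ye^{A\rho}\|_{2,y}\lesssim\|Fe^{A\rho}\|_{2,y}\lesssim1,\qquad
\|\kappa_y\|_{q,y}\lesssim\|F\|_{q,y}\lesssim1 .$$
By Hölder's inequality with the exponents in (8), and then by (3),
$$\|\kappa_y^2e^\rho\psi\|_{1,y}\le\|\kappa_ye^{A\rho}\|_{2,y}^{2\theta}\,\|\kappa_y\|_{q,y}^{2(1-\theta)}\,\|\psi e^{-2\rho}\|_{s,y}\lesssim\big(K_j(\psi^s)(y)\big)^{1/s}.\qquad∎$$

Now let $\|f\|_p=1$, and let $\psi\ge0$ be finitely supported with $\|\psi\|_\nu=1$. The weight $w_j=(K_j(\psi^s))^{1/s}$ is $j$-slow. By (4),
$$w_j\le W:=C\big(M(\psi^s)\big)^{1/s},$$
and $\|W\|_\nu\lesssim1$ because $s<\nu$.

Write $D^ku_n=D^\sigma P^j(D^{2N}u_{n-j})$, and note that $2j\le n-j\le2j+2$. Lemma 5 and (2) give
$$r_n^{2k-2}\int|D^ku_n|^2\psi\lesssim r_j^{4N-2}\int|D^{2N}u_{n-j}|^2w_j\lesssim\int|\nabla u_j|^2w_j .$$
Summing over $n$ and applying Lemma 4(b), we get $\int(S_kf)^2\psi\lesssim1$. Taking the supremum over $\psi$ gives $\|S_kf\|_p\lesssim1$.

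By Lemma 1(a), parts 1 and 2 are proved. Part 3 follows from Lemma 1(b). ∎

## 6. A remark on the second theorem of [F]

Feneuil also proves that $\tilde g_0$ is bounded on $L^p$ for $1<p\le2$, assuming only (LB) and $V(x,2)\lesssim m(x)$. This follows quickly from (6), which uses only (LB). As in [F], we use Stein's maximal theorem [S3]: for a symmetric Markov operator $P$ and $p>1$, the function $f^*=\sup_n|P^nf|$ satisfies $\|f^*\|_p\lesssim\|f\|_p$.

Put $U(x)=\max_{y\sim x}f^*(y)$. Then
$$\int U^p\le\sum_yf^*(y)^pV(y,2)\lesssim\|f\|_p^p .$$
For $\phi(t)=t^p$ we have $\phi''\gtrsim U(x)^{p-2}$ on $(0,U(x)]$. So Taylor's formula and (6) give $\int(\tilde g_0f)^2U^{p-2}\lesssim\|f\|_p^p$. By Hölder's inequality,
$$\|\tilde g_0f\|_p^p\le\Big(\int(\tilde g_0f)^2U^{p-2}\Big)^{p/2}\Big(\int U^p\Big)^{1-p/2}\lesssim\|f\|_p^p .$$
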